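\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{assump}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\title{Vaccine Effects on Post-infection Outcomes without Dilution:\\ Optimal Inference when Infections Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ of the $n$ participants in a vaccine trial would be infected without vaccine. Under an exclusion restriction, the usual estimator of the effect on a post-infection outcome in these \emph{Naturally Infected} participants has error of order $\sqrt n/m$. Existing methods reach the undiluted order $1/\sqrt m$ by assuming principal ignorability, or by measuring or predicting who is exposed. We show that clustering of infections can take the place of all of these, even if every participant has the same risk at baseline. In a 1:1 trial, weighting each participant by the parity of the number of infected contacts on placebo recovers the effect among all Naturally Infected participants who have a Naturally Infected contact. For the full effect and every contact structure, the minimax error over all designs and estimators has order $\min[1,\{\min(\iota,\sqrt n)+\sqrt{V(m)}\}/m]$. Here $\iota$ counts the preventable infections that are isolated, and $V(m)$ is the largest number of participants within one step of $m$ participants. A finite-sample confidence interval attains this rate without knowledge of $m$ or $\iota$, and it remains valid if the contacts are irrelevant. In household trials with rare infection, the resulting bounds are sharp. The rate can become polynomially slower as soon as the vaccination probability exceeds one half. A second interval allows transmission between participants and attains the corresponding optimal rate among vaccine recipients, up to a logarithmic factor.
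\end{abstract}

\section{Introduction}

Much of the benefit of a vaccine may lie in outcomes that also occur without infection, such as antibiotic use, hospitalization and impaired growth. These benefits are hard to demonstrate. Only the few participants who would have been infected can benefit, while every participant adds noise. If the attack rate without vaccine is $\rho$, a comparison of the two arms needs a trial of size proportional to $\rho^{-2}$. Showing efficacy against infection needs only $\rho^{-1}$. This loss is called dilution.

\citet{codi2026} proposed to address it by targeting the Naturally Infected, the participants who would be infected on placebo. They gave three routes to this effect. Their bounds need few assumptions, but were wide. An exclusion restriction identifies the effect, but in their simulations it gave essentially the power of the marginal comparison. Principal ignorability restored power. It does so by assuming that, given covariates, people spared by the vaccine have the same mean outcome as people who would never have been infected. They concluded that this untestable assumption will probably be needed in practice. The question left open is whether dilution can be avoided without it.

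We show that the answer depends on a feature absent from models with independent participants: infections tend to occur together, in people who share a home, a classroom or a water source. An infected placebo recipient therefore carries information about the exposure of his or her contacts. Using this information is not straightforward, because an effective vaccine erases it. If all exposed members of a household are vaccinated and protected, the household looks like one that the pathogen never reached. With small households this happens to a fixed fraction of the affected households, however large the trial.

These households need not be found. Give a participant weight two if an odd number of his or her contacts are infected placebo recipients, and weight zero otherwise. Under 1:1 randomization the mean of this weight is exactly one if any contact is Naturally Infected, and the weight is identically zero otherwise. Thus the hidden households are accounted for without bias, and participants far from any infection contribute no noise.

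Starting from this identity, we determine the best precision attainable for the Naturally Infected effect on every contact structure, up to an absolute constant (Theorems~\ref{thm:ci} and~\ref{thm:lower}). When contacts are few, only isolated infections are diluted. We also obtain a test whose required trial size is proportional to $\rho^{-1}$ (Theorem~\ref{thm:linked}), sharp bounds for rare infections (Theorem~\ref{thm:sharp}), and a change in the optimal rate at equal allocation (Theorem~\ref{thm:alloc}). Since clustering often results from transmission, we finally allow participants to infect one another (Theorem~\ref{thm:trans}).

\section{Background}

Participants are labeled by $[n]=\{1,\dots,n\}$. For participant $i$ we observe the assignment $Z_i$ (1 for vaccine, 0 for placebo), an infection indicator $S_i$, and an outcome $Y_i\in[0,1]$. We write $\sigma_i=2Z_i-1$. Potential outcomes are fixed, and a \emph{population} is a full specification of them. Except in Theorem~\ref{thm:sharp}, probabilities refer to the randomization alone. In particular, the pattern of infections is arbitrary.

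\begin{assump}\label{a:sutva}
\emph{No interference and consistency.} $S_i=S_i(Z_i)$ and $Y_i=Y_i(Z_i)$ for all $i$.
\end{assump}
\begin{assump}\label{a:mono}
\emph{Monotonicity.} No participant has $S_i(1)>S_i(0)$.
\end{assump}
\begin{assump}\label{a:er}
\emph{Exclusion restriction.} If $S_i(0)=0$, then $Y_i(1)=Y_i(0)$.
\end{assump}
\begin{assump}\label{a:rand}
\emph{Equal randomization.} $Z_1,\dots,Z_n$ are independent Bernoulli$(1/2)$ variables.
\end{assump}

Assumption~\ref{a:sutva} allows any clustering that is due to shared sources of exposure. It is relaxed in Section~\ref{sec:trans}. Assumption~\ref{a:er} is the individual-level form of the restriction that \citet{codi2026} impose on average. Theorem~\ref{thm:bounds} gives the exact bias when it fails.

As in that paper, a participant is \emph{Immune}, \emph{Protected} or \emph{Doomed} according to whether $(S_i(0),S_i(1))$ equals $(0,0)$, $(1,0)$ or $(1,1)$. The Naturally Infected form the set $\cA=\{i:S_i(0)=1\}$, of size $m\ge1$. Our estimand is
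\[
\theta=\tau/m,\qquad \tau=\sum_{i\in\cA}\{Y_i(1)-Y_i(0)\}.
\]
The number $m$ is unknown and has the unbiased estimator $\hat m=2\sum_i(1-Z_i)S_i$.

\subsection{Contacts and isolated infections}

Before randomization, the investigator lists for each participant $i$ a set of \emph{contacts} $N_i\subseteq[n]\setminus\{i\}$. These could be housemates, nearest neighbors on a map, or users of the same well. The relation need not be symmetric, and we do not assume that it has anything to do with infection.

Call a participant \emph{linked} if at least one contact is Naturally Infected. Let $\cL=\{i:N_i\cap\cA\ne\emptyset\}$ be the set of linked participants. Call a participant \emph{isolated} if he or she is Protected and not linked. The isolated participants form the set $\cI$, of size $\iota$.

Two known quantities describe the contact structure. The first is the maximum degree $\Delta=\max_j|\{i:j\in N_i\}|$. The second is the \emph{reach}
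\[
V(k)=\max_{\cB\subseteq[n],\ |\cB|\le k}\ \bigl|\cB\cup\{i:N_i\cap\cB\neq\emptyset\}\bigr| .
\]
The reach is nondecreasing, and $V(2k)\le2V(k)$. For $k\le n$ it satisfies $k\le V(k)\le\min\{n,(\Delta+1)k\}$. If there are at least $k$ households, all of size $s$, and contacts are housemates, then $V(k)=sk$.

\section{Identification of effects using contacts}

Under Assumptions 1--4, the marginal contrast $\sum_i\sigma_i(2Y_i-1)$ is unbiased for $\tau$, but its variance can be of order $n$. We look for unbiased estimators in which participants outside $\cA\cup\cL$ play no part.

\subsection{Identification of effects in linked participants}

Define the number of infected contacts on placebo and the \emph{parity weight}
\[
K_i=\sum_{j\in N_i}(1-Z_j)S_j,\qquad W_i=1-(-1)^{K_i}\in\{0,2\}.
\]

\begin{thm}\label{thm:parity}
Under Assumptions 1 and 4, $W_i$ is independent of $Z_i$. It has mean one if $i\in\cL$ and is identically zero otherwise. If Assumption 3 also holds, then
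\[
T_{\cL}=\sum_i\sigma_iW_i(2Y_i-1)\quad\text{has expectation}\quad \tau_{\cL}=\sum_{i\in\cA\cap\cL}\{Y_i(1)-Y_i(0)\}.
\]
\end{thm}

The proof is in Supplement~\ref{s:id}. The more obvious weight $I(K_i\ge1)$ has mean $1-2^{-j}$ when $i$ has $j$ Naturally Infected contacts, so it underweights small clusters. The parity weight treats clusters of every size alike.

\subsection{Identification of bounds}

To pass from $\tau_{\cL}$ to $\tau$, we use infected participants directly and bound what remains. We also allow a fixed \emph{core} $\cC\subseteq[n]$ of participants who are always analyzed. The core will later protect against participants with very many contacts. Set $U_i=1$ if $S_i=1$ or $i\in\cC$, and $U_i=W_i$ otherwise. Define
\[
T^{\ell}_{\cC}=2\sum_i\sigma_iU_iY_i,\qquad T^{u}_{\cC}=2\sum_i\sigma_iU_i(Y_i-1).
\]

\begin{thm}\label{thm:bounds}
Under Assumptions 1--4,
\[
\E (T^{\ell}_{\cC})=\tau-\sum_{i\in\cI\setminus\cC}Y_i(1),\qquad \E (T^{u}_{\cC})=\tau+\sum_{i\in\cI\setminus\cC}\{1-Y_i(1)\}.
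\]
Thus these expectations bound $\tau$ and differ by at most $\iota$. Without Assumption 3, the quantity $\sum_{i\in(\cL\cup\cC)\setminus\cA}\{Y_i(1)-Y_i(0)\}$ is added to both right-hand sides.
\end{thm}

The proof is also in Supplement~\ref{s:id}. The choice $\cC=[n]$ gives a marginal comparison. With $\cC=\emptyset$, the exclusion restriction is used only for linked Immune participants. A direct effect of size $\delta$ in the Immune then shifts the bounds on $\theta$ by at most $\Delta\delta$, whereas the shift for the marginal comparison is $(n-m)\delta/m$.

Both $\iota$ and $|\cL\setminus\cA|$ can be assessed from the trial. Unbiased estimators are $T^u_\emptyset-T^\ell_\emptyset$ and $2\sum_i(1-Z_i)(1-S_i)W_i$, respectively. If both counts are zero, $\tau$ is identified with neither an exclusion restriction nor principal ignorability.

\section{Estimation}

\subsection{Estimation and testing in linked participants}

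Let $m_{\cL}=|\cA\cap\cL|$ and, if $m_{\cL}\geq 1$, let $\theta_{\cL}=\tau_{\cL}/m_{\cL}$. Put $\hat m_{\cL}=2\sum_i(1-Z_i)S_iW_i$ and $\hat\theta_{\cL}=T_{\cL}/\hat m_{\cL}$. Here and below, ratio estimators are truncated to $[-1,1]$ and set to zero when the denominator vanishes. Fix $\alpha\in(0,1)$.

\begin{thm}\label{thm:linked}
Under Assumptions 1--4, if $m_{\cL}\ge1$ then
\[
\E|\hat\theta_{\cL}-\theta_{\cL}|\le 9\sqrt{(\Delta+1)m}\,/\,m_{\cL}.
\]
With $x=\log(3/\alpha)$, the test that rejects when $|T_{\cL}|>4\{x(\Delta+1)(2\hat m+2x)\}^{1/2}$ has level $\alpha$ for the hypothesis $\tau_{\cL}=0$, and hence for the hypothesis of no effect. Its power is at least $1-\alpha/3$ if $m\ge x$ and $|\tau_{\cL}|\ge14\{x(\Delta+1)m\}^{1/2}$.
\end{thm}

See Supplement~\ref{s:linked} for the proof. The trial size appears nowhere in these bounds. Write $\rho=m/n$ and $\varphi=m_{\cL}/m$. The test needs $n$ of order $(\Delta+1)/(\rho\varphi^2\theta_{\cL}^2)$, compared with $1/(\rho^2\theta^2)$ for the marginal test. It is enough that a fixed fraction of the Naturally Infected be linked.

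The constants in the theorem are conservative, so a direct calculation is useful. Take households of two and a binary outcome with prevalence one half. Under no effect, a household adds $0$, $2$ or at most $6$ to the variance of $T_{\cL}$, according to whether it has zero, one or two Naturally Infected members. Thus $\mathrm{Var}(T_{\cL})\le(2+\varphi)m$, while the marginal contrast has variance $n$. If $\theta_{\cL}=\theta$, the ratio of squared mean to null variance improves by a factor of at least $\varphi^2/\{(2+\varphi)\rho\}$. This factor is $10$ when $\varphi=1/2$ and $\rho=0.01$.

\subsection{Estimation of the Naturally Infected effect}

For a core $\cC$, define
\[
\Delta_{\cC}=\max_j|\{i\notin\cC:j\in N_i\}|,\qquad v_{\cC}(k)=|\cC|+(\Delta_{\cC}+1)k.
\]
We will show that $25v_{\cC}(m)$ bounds the variances of $T^\ell_{\cC}$ and $T^u_{\cC}$. A good core can be built greedily. Starting from the empty set, repeat the following step $k$ times: choose $j$ so that $\{i:j\in N_i\}$ has as many members outside the current core as possible, and add that set to the core. Call the result $\cC_k$. Every step adds at least $\Delta_{\cC_k}$ participants, so $k\Delta_{\cC_k}\le|\cC_k|\le V(k)$. Therefore
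\begin{equation}\label{eq:greedy}
v_{\cC_k}(k)\le3V(k),\qquad k\in[n].
\end{equation}

Let $x=\log(6/\alpha)$ and $h_{\cC}(k)=5\{2xv_{\cC}(k)\}^{1/2}$. For a candidate value $k\in[n]$ of $m$, let $k'$ be the largest power of two not exceeding $k$, and set
\[
J_k=\bigl\{y\in[-1,1]:\ T^\ell_{\cC}-h_{\cC}(k)\le ky\le T^u_{\cC}+h_{\cC}(k)\ \text{ for both }\cC=\cC_{k'}\text{ and }\cC=[n]\bigr\}.
\]
Retain the candidates with $|\hat m-k|\le\sqrt{2kx}$. Our confidence interval $J$ is the convex hull of the union of the retained $J_k$. Its accuracy is described by
\begin{equation}\label{eq:rate}
r(m,\iota)=\min\left\{1,\ \frac{\min(\iota,\sqrt n)+\sqrt{V(m)}}{m}\right\}.
\end{equation}

\begin{thm}\label{thm:ci}
There is an absolute constant $c_1$ such that, for every contact structure and under Assumptions 1--4,
\[
P(\theta\in J)\ge1-\alpha\qquad\text{and}\qquad \E\sup_{y\in J}|y-\theta|\le c_1\sqrt{\log(6/\alpha)}\ r(m,\iota),
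\]
where the supremum over an empty set is zero.
\end{thm}

The proof is in Supplement~\ref{s:ci}. Coverage does not require that infections cluster. Since $V(m)\le n$, a poor choice of contacts cannot make the rate worse than the usual $\sqrt n/m$. If degrees are bounded and $\iota=O(\sqrt m)$, the rate is $m^{-1/2}$, however rare infection may be. That is the rate of a trial that enrolled only the Naturally Infected.

\subsection{Efficiency theory}

We next show that no term of \eqref{eq:rate} can be improved, even by changing the randomization. A \emph{design} is any distribution of $(Z_1,\dots,Z_n)$. It may depend on the contact structure, so matched, blocked and cluster-randomized designs are included. Let $\mathcal P(m,\iota)$ be the class of populations that satisfy Assumptions 1--3, have between $m$ and $2m$ Naturally Infected participants, and have at most $\iota$ isolated participants.

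\begin{thm}\label{thm:lower}
There is an absolute constant $c_2>0$ with the following property. For every contact structure, all integers $1\le m\le n/2$ and $0\le\iota\le m$, every design and every estimator $\hat\theta$, some population in $\mathcal P(m,\iota)$ with binary outcomes satisfies
\[
P\{|\hat\theta-\theta|\ge c_2\,r(m,\iota)\}\ge1/4.
\]
Consequently, for fixed $\alpha<1/4$, the minimax expected length over $\mathcal P(m,\iota)$ of an interval with coverage $1-\alpha$ has order $r(m,\iota)$. Equal randomization with the interval $J$ attains this order for all such $(m,\iota)$ at once.
\end{thm}

See Supplement~\ref{s:lower} for the proof. In particular, uniformly consistent estimation is possible if and only if $\min(\iota,\sqrt n)+\sqrt{V(m)}=o(m)$. When no participant is isolated, the reach $V(m)$ takes the place of the trial size in the dilution formula $\sqrt n/m$.

\subsection{Sharp bounds when infection is rare}

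Theorem~\ref{thm:lower} concerns worst cases and ignores constants. For households and rare infections, we can give an exact answer at each distribution. Suppose households of fixed size $s$ are drawn independently and contacts are housemates. With probability $1-\epsilon$, all members are Immune, and their outcomes follow a fixed law that gives positive probability to every vector in $\{0,1\}^s$. With probability $\epsilon$, the potential outcomes follow a fixed law $Q$. Under $Q$, outcomes are binary, Assumptions 1--3 hold, and at least one member is Naturally Infected. Otherwise $Q$ is arbitrary. Computing $\tau$, $m$ and $\cI$ within one household, define
\[
\theta(u)=\frac{\E_Q\bigl[\tau+\sum_{i\in\cI}\{u-Y_i(1)\}\bigr]}{\E_Q(m)},\qquad u\in[0,1].
\]

\begin{thm}\label{thm:sharp}
In this model, let Assumption 4 hold, $n\epsilon\to\infty$ and $n\epsilon^2\to0$. Fix $\eta>0$.
\begin{itemize}
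\item[(i)] With probability tending to one, $J\subseteq[\theta(0)-\eta,\theta(1)+\eta]$.
\item[(ii)] Let $J'$ be any interval with coverage at least $1-\alpha$ for every population satisfying Assumptions 1--3. For every $u\in[0,1]$, it meets $[\theta(u)-\eta,\theta(u)+\eta]$ with probability at least $1-\alpha-o(1)$.
\end{itemize}
\end{thm}

The proof is in Supplement~\ref{s:sharp}. Thus $[\theta(0),\theta(1)]$ is exactly what can be learned in this regime. Its width is the fraction $\E_Q(\iota)/\E_Q(m)$ of the Naturally Infected who are isolated.

The case $s=1$ is the model of \citet{codi2026} without covariates. Every Protected participant is then isolated, and $[\theta(0),\theta(1)]$ is the limit of the bounds they derive \emph{without} the exclusion restriction. So for independent participants with equal risk, the restriction adds nothing in this regime, whatever method is used. When no participant is isolated, it reduces the bounds to a point.

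\subsection{Estimation under unequal allocation}

Vaccine trials often assign more participants to vaccine than to placebo. Suppose the $Z_i$ are independent Bernoulli$(p)$ variables, and put $t=p/(1-p)$. The unbiased weight becomes $1-(-t)^{K_i}$, which is bounded only if $p\le1/2$. The next result shows that this difficulty affects every estimator.

\begin{thm}\label{thm:alloc}
Fix $p\in(0,1)$ and let $\gamma=\min\{1,(1-p)/p\}$. There are positive constants $c_3,c_4,m_*$, depending only on $p$, such that the following hold.
\begin{itemize}
\item[(i)] For every contact structure and $m\in[n]$, some estimator satisfies $\E|\hat\theta-\theta|\le c_3\{\sqrt{V(m)}/m\}^{\gamma}$ throughout $\mathcal P(m,0)$.
\item[(ii)] Let $p>1/2$, $m\ge m_*$ and $n\ge m^2$. Let contacts be housemates in households of even size $s$, where $(\log m)^2\le s\le m$. For every estimator, some population in $\mathcal P(m,0)$ satisfies
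\[
P\bigl[\,|\hat\theta-\theta|\ge c_4(\log m)^{-2}\{\sqrt{V(m)}/m\}^{\gamma}\,\bigr]\ge1/4 .
\]
\end{itemize}
\end{thm}

The proof, in Supplement~\ref{s:alloc}, adapts methods developed for population recovery \citep{polyanskiy2017}. For clusters of size about $(\log m)^2$, moving from 1:1 to 2:1 allocation changes the optimal error from $m^{-1/2}$ to $m^{-1/4}$, up to logarithms. In a marginal comparison, the same change costs only a constant factor.

\section{Naturally Infected effects under transmission}\label{sec:trans}

If participants infect one another, $Z_i$ can affect $K_i$, and Theorem~\ref{thm:parity} no longer applies. We now replace Assumptions 1--3 by the requirement that a person's assignment affects nothing until that person is exposed. As in \citet{codi2026}, an exposure means a dose that would infect a placebo recipient. Exposures are not observed. The \emph{blinded data} are all recorded data other than the assignments.

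\begin{assump}\label{a:trans}
\emph{Assignment acts only after exposure.} Each assignment vector $z$ gives rise to a list $i_1,\dots,i_m$ of distinct exposed participants, with the following properties.
\begin{itemize}
\item[(a)] The values $z_{i_1},\dots,z_{i_{k-1}}$ determine whether the list has a $k$-th entry. If it does, they determine $i_k$ and a number $y_{i_k}\in[0,1]$ such that $Y_{i_k}=y_{i_k}$ when $z_{i_k}=0$.
\item[(b)] Exposed placebo recipients are infected, and unexposed participants are not.
\item[(c)] The values $z_{i_1},\dots,z_{i_m}$ determine the blinded data.
\end{itemize}
\end{assump}

Assumptions 1--3 are a special case, with a fixed list and blinded data $(S_i,Y_i)_{i\le n}$. In general, transmission may follow any route, protection may be leaky, and vaccination may alter infectiousness. Part (a) does require that the outcome of an infected placebo recipient not depend on the assignments of people exposed later. In this section $\cA$ denotes the exposed set, which is now random. The number $y_i$ is the outcome that $i$ would have had on placebo, with all other assignments unchanged.

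A \emph{target set} is a set $\cT\subseteq\cA$ such that membership of $i_k$ is determined by $z_{i_1},\dots,z_{i_{k-1}}$. The estimand $\theta_{\cT}$ is the average of $Y_i-y_i$ over the vaccinated members of $\cT$, or zero if there are none. An \emph{analysis set} $\cF$ is any set of participants chosen from the blinded data. We call $\cT$ and $\cF$ \emph{compatible} if, under every assignment, they contain the same exposed placebo recipients and one of $\cT$ and $\cF\cap\cA$ contains the other. Let $\cR$ be the symmetric difference of $\cT$ and $\cF\cap\cA$. Our main example is
\begin{equation}\label{eq:ring}
\cT=\cA,\qquad \cF=\{i: i\text{ or a contact of }i\text{ is infected}\}.
\end{equation}

Let $f_0$ be the number of placebo recipients in $\cF$, and let $m_0$ be the number of these who are infected. Define the contrast and the imbalance between arms by
\[
T_{\cF}=\sum_{i\in\cF}\sigma_i(2Y_i-1),\qquad D_{\cF}=\sum_{i\in\cF}\sigma_i.
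\]
Let $g(q)=[(1+q)\log\{9(1+q)/\alpha^2\}]^{1/2}$. Let $q^+$ be the largest integer $q\ge0$ with $q\le2f_0+g(q)$, and put $\Gamma=g(q^+)$.

\begin{thm}\label{thm:trans}
Let Assumption 4 hold.
\begin{itemize}
\item[(i)] Under Assumption 5, for any compatible $\cT$ and $\cF$, with probability at least $1-\alpha$,
\[
|T_{\cF}-2m_0\theta_{\cT}|\le|D_{\cF}|+4\Gamma\le|\cR|+5\Gamma\qquad\text{and}\qquad 2m_0\ge|\cT|-g(|\cT|).
\]
Moreover, $q^+\le8f_0+8\log(3/\alpha)+3$.
\item[(ii)] Take the sets \eqref{eq:ring}, any contact structure, any integers $1\le m\le n/2$ and $0\le\iota\le m$, and any estimator $\hat\theta$. There is a population satisfying Assumption 5, with $m\le|\cA|\le2m$ and $|\cR|\le\iota$ under every assignment, for which $P\{|\hat\theta-\theta_{\cA}|\ge c_5\,r(m,\iota)\}\ge1/8$. Here $c_5>0$ is an absolute constant.
\end{itemize}
\end{thm}

See Supplement~\ref{s:trans} for the proof. Part (i) gives the confidence interval
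\[
\frac{T_{\cF}}{2m_0}\ \pm\ \frac{|D_{\cF}|+4\Gamma}{2m_0},
\]
read as $[-1,1]$ if $m_0=0$. Selecting participants after randomization can cause bias, but the observed imbalance between arms bounds that bias, up to sampling error.

Suppose all but $\iota$ exposures come from an infected contact. Then \eqref{eq:ring} gives $|\cR|\le\iota$ and $f_0\le V(m)$. For fixed $\alpha$ and large $m$, the length on the event in part (i) is therefore of order at most $[\iota+\{V(m)\log V(m)\}^{1/2}]/m$. The choice $\cF=[n]$ has $\cR=\emptyset$ and gives $(n\log n)^{1/2}/m$. Intersecting these two intervals, each at level $\alpha/2$, with $[-1,1]$ attains $r(m,\iota)$ up to a logarithmic factor. By part (ii), that rate is optimal.

If outside introductions are common, one may instead target secondary exposures. Suppose the list is chronological, infection times are recorded, placebo recipients are infected at their first exposure, and events before the $k$-th exposure are determined by $z_{i_1},\dots,z_{i_{k-1}}$. Let $\cT$ contain those first exposed strictly after a contact was infected. Let $\cF$ contain those who were still uninfected when a contact became infected. These sets are compatible. Now $\cR$ contains only vaccine recipients who resisted an outside exposure and then, while uninfected, had a contact infected.

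\section{Discussion}

Dilution is not an unavoidable cost of doing without principal ignorability. Its extent is determined by the number of isolated infections and by the reach of the contact structure. This suggests three choices for a trial with an important post-infection endpoint: enroll people who share exposures, record those connections at baseline, and randomize individuals with no more than half assigned to vaccine. After relabeling, Theorems 1--7 also apply to responder analyses and to trials with one-sided noncompliance. The placebo arm then corresponds to the arm in which the stratum of interest is visible.

The results have limits. If a fixed fraction of the Naturally Infected are isolated and $m$ is small relative to $\sqrt n$, the full effect can only be bounded. The linked effect can still be estimated, but it may differ from the full effect. The parity weight requires no interference, and under transmission our estimand refers to vaccine recipients in the epidemic that occurred. Finally, our finite-sample constants are conservative, and we have carried out no simulation or data analysis. The gain in a particular trial will depend on how strongly infections cluster among those enrolled.

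\appendix
\section*{Supplemental Material}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Relationship to existing literature}

The estimand and the question studied here come from \citet{codi2026}, who build on principal stratification \citep{frangakis2002} and its use in vaccine trials \citep{hudgens2006}. Identification under an exclusion restriction goes back to \citet{angrist1996}. Bounds on principal effects, and their sharpening by covariates, are studied by \citet{zhang2003} and \citet{long2013}. For estimation under principal ignorability see \citet{ding2017} and \citet{jiang2022}, and for recent sharp sensitivity bounds see \citet{park2026}. These methods do not use the infection status of other participants.

Several remedies for dilution are known. \citet{follmann2009} treat outcomes that vanish without infection. \citet{joffe2003} and \citet{coussens2021} weight participants by compliance predicted from baseline covariates. This gives no gain when baseline risk is constant, and it generally changes the estimand. In online experiments, \citet{deng2015} use exposure recorded in both arms, and \citet{deng2023} use a covariate model when exposure is recorded in only one. Ring trials randomize contacts after an index case has appeared \citep{ebola2015}, and analyses of the household contacts of cases are classical \citep{halloran2010}. The idea of concentrating on contacts is therefore not ours. To our knowledge, the unbiased recovery of principal effects from hidden clusters, the rate \eqref{eq:rate} and the sharpness result are new.

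Our tools also have precedents. Alternating weights for counting unseen classes are due to \citet{goodman1949} and \citet{good1956}; see \citet{klusowski2020} for graphs. A change of rate at erasure probability one half, with the same exponent as in Theorem~\ref{thm:alloc}, was established for population recovery by \citet{polyanskiy2017}, with related results by \citet{moitra2013} and \citet{de2017}. Our proof follows their use of analytic functions on tangent discs. The union over plausible values of $m$ follows \citet{berger1994}. In Section~\ref{sec:trans}, the estimand is an attributable effect in the spirit of \citet{rosenbaum2001}, and the use of unobserved exposures follows \citet{stensrud2023}. Martingale methods for epidemics are classical \citep{becker1989}, and the mixture inequality we use is that of \citet{delapena2004}.

\section{Proofs}

\subsection{Proofs of Theorems 1 and 2}\label{s:id}

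\begin{proof}[Proof of Theorem 1]
We have $(1-Z_j)S_j=1$ exactly when $j\in\cA$ and $\sigma_j=-1$. Hence
\[
W_i=1-\prod_{j\in N_i\cap\cA}\sigma_j .
\]
This does not involve $Z_i$. The product equals one if it is empty and has mean zero otherwise. Since $\E\{\sigma_i(2Y_i-1)\}=Y_i(1)-Y_i(0)$, we obtain $\E (T_{\cL})=\sum_{i\in\cL}\{Y_i(1)-Y_i(0)\}$. Assumption 3 removes the terms with $i\notin\cA$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $e_i=I(i\in\cL\cup\cC)$. By Theorem 1,
\[
\E(2\sigma_iU_iY_i)=
\begin{cases}
Y_i(1)-Y_i(0)&\text{if $i$ is Doomed},\\
e_iY_i(1)-Y_i(0)&\text{if $i$ is Protected},\\
e_i\{Y_i(1)-Y_i(0)\}&\text{if $i$ is Immune}.
\end{cases}
\]
A Protected participant has $e_i=0$ exactly when $i\in\cI\setminus\cC$. Summing gives the result for $T^\ell_{\cC}$. Replacing $Y_i$ by $Y_i-1$ gives the result for $T^u_{\cC}$.
\end{proof}

\subsection{Preliminary results}

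Say that $X$ has \emph{variance proxy} $v$ if $\E e^{\lambda(X-\E X)}\le e^{\lambda^2v/2}$ for all real $\lambda$. Then $\E|X-\E X|\le\sqrt v$, and each of the events $\pm(X-\E X)>\sqrt{2vx}$ has probability at most $e^{-x}$. By Hoeffding's lemma, a variable confined to an interval of length $2a$ has variance proxy $a^2$. In particular, under Assumptions 1 and 4, $\hat m=m-\sum_{i\in\cA}\sigma_i$ has variance proxy $m$.

We use the following inequality of \citet{finner1992}. If $\phi_1,\dots,\phi_m$ are nonnegative functions of independent variables, and each variable enters at most $k$ of the functions, then $\E\prod_i\phi_i\le\prod_i(\E\phi_i^k)^{1/k}$.

\begin{lemma}\label{l:conc}
Let the $Z_i$ be independent Bernoulli$(p)$ variables and fix a core $\cC$. Suppose that:
\begin{itemize}
\item[(a)] For $i\in\cA$, the variable $f_i$ lies in a fixed interval of length $2a$. It is a function of $Z_i$ if $i\in\cC$, and of $Z_i$ and $(Z_j)_{j\in N_i\cap\cA}$ otherwise.
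\item[(b)] For $i\notin\cA$, $f_i=(Z_i-p)\phi_i$, where $\phi_i$ is a function of $(Z_j)_{j\in\cA}$, $|\phi_i|\le2b$, and $\phi_i=0$ unless $i\in\cC\cup\cL$.
\end{itemize}
Then $\sum_if_i$ has variance proxy $(a^2+b^2)v_{\cC}(m)$.
\end{lemma}

\begin{proof}
Given $(Z_j)_{j\in\cA}$, the terms with $i\notin\cA$ are independent and centered, and each has variance proxy $b^2$. At most $|\cC|+\Delta_{\cC}m\le v_{\cC}(m)$ of them are nonzero. The conditional moment generating function of their sum is therefore at most $\exp\{\lambda^2b^2v_{\cC}(m)/2\}$.

Each $Z_j$ enters at most $k=\Delta_{\cC}+1$ of the terms with $i\in\cA$. By Finner's inequality,
\[
\E\prod_{i\in\cA}e^{\lambda(f_i-\E f_i)}\le\prod_{i\in\cA}\bigl\{\E e^{k\lambda(f_i-\E f_i)}\bigr\}^{1/k}\le e^{\lambda^2a^2km/2}.
\]
Since $km\le v_{\cC}(m)$, multiplying the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{l:ratio}
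Let $m>0$, $\hat m\ge0$ and $|\theta|\le1$, and let $\hat\theta$ be the truncated ratio $T/\hat m$. Then $m|\hat\theta-\theta|\le|T-m\theta|+3|\hat m-m|$.
\end{lemma}

\begin{proof}
We have $\hat m|\hat\theta-\theta|\le|T-\hat m\theta|\le|T-m\theta|+|\hat m-m|$. Add the inequality $(m-\hat m)|\hat\theta-\theta|\le2|\hat m-m|$.
\end{proof}

For lower bounds we use standard facts about total variation distance, the $\chi^2$ divergence and the Kullback--Leibler divergence. These are $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and $\mathrm{KL}\le\chi^2$. Over independent coordinates, $\mathrm{KL}$ is additive and $1+\chi^2$ is multiplicative.

\subsection{Proof of Theorem 3}\label{s:linked}

\begin{proof}
Put $v=v_\emptyset(m)=(\Delta+1)m$. Lemma~\ref{l:conc} with $a=b=2$ shows that $T_{\cL}$ has variance proxy $8v$. With $a=2$ and $b=0$, it shows that $\hat m_{\cL}$ has variance proxy $4v$. By Theorem 1, their means are $\tau_{\cL}$ and $m_{\cL}$. Lemma~\ref{l:ratio} now gives the error bound, because $\sqrt8+6<9$.

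With probability at least $1-e^{-x}$, we have $\hat m\ge m-\sqrt{2mx}\ge m/2-x$. The critical value is then at least $4\sqrt{xv}$. If $\tau_{\cL}=0$, then $P(|T_{\cL}|>4\sqrt{xv})\le2e^{-x}$. Hence the level is at most $3e^{-x}=\alpha$.

If $m\ge x$, then $2\hat m+2x\le6m$, so the critical value is less than $10\sqrt{xv}$. With probability at least $1-e^{-x}$, $|T_{\cL}|\ge|\tau_{\cL}|-4\sqrt{xv}$. This proves the claim about power.
\end{proof}

\subsection{Proof of Theorem 4}\label{s:ci}

\begin{proof}
\emph{Coverage.} For $i\in\cA$, the summands of $T^\ell_{\cC}$ lie in $[-2,4]$ and those of $T^u_{\cC}$ lie in $[-4,2]$. Lemma~\ref{l:conc} applies with $a=3$ and $b=4$, so both statistics have variance proxy $25v_{\cC}(m)$. The true candidate $k=m$ is retained except with probability $2e^{-x}$. By Theorem 2, each of the four inequalities defining $J_m$ holds at $y=\theta$ except with probability $e^{-x}$. The total is $6e^{-x}=\alpha$.

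\emph{Accuracy.} Write $\lesssim$ for inequality up to an absolute constant. The supremum in the theorem is at most $2$, and $r(m,\iota)\ge m^{-1/2}$. So the claim is immediate if $m<8x$, and we assume $m\ge8x$. Let $\mathcal E$ be the event $|\hat m-m|\le m/8$. By Markov's inequality $P(\mathcal E^c)\le8m^{-1/2}$, so $\mathcal E^c$ contributes at most $16r(m,\iota)$ to the expectation.

On $\mathcal E$, every retained $k$ lies in $[m/2,2m]$. Indeed, $k<m/2$ would give $\hat m-k>3m/8>\sqrt{2kx}$, and $k>2m$ would give $k-\hat m>7k/16>\sqrt{2kx}$. Thus a retained $k$ satisfies
\[
|k-m|\le B_0:=|\hat m-m|+2\sqrt{mx}.
\]
Also, $k'$ is one of the at most three powers of two in $(m/4,2m]\cap[n]$. Let $\mathfrak C$ be the nonrandom collection of the corresponding greedy cores. By \eqref{eq:greedy} and $V(2m)\le2V(m)$, each $\cC\in\mathfrak C$ has $v_{\cC}(2m)\le48V(m)$. For any core, put
\[
B_{\cC}=|T^\ell_{\cC}-\E T^\ell_{\cC}|+|T^u_{\cC}-\E T^u_{\cC}|+h_{\cC}(2m)+B_0,
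\]
and let $B=\sum_{\cC\in\mathfrak C}B_{\cC}$. Then $\E (B)\lesssim\sqrt{xV(m)}$. Since $v_{[n]}(2m)\le3n$, we also have $\E (B_{[n]})\lesssim\sqrt{xn}$.

If $y\in J_k$, then $|my-ky|\le|k-m|$. Hence Theorem 2 shows that, on $\mathcal E$, every $y\in J$ satisfies
\begin{equation}\label{eq:contain}
\tau-\sum_{i\in\cI}Y_i(1)-B\ \le\ my\ \le\ \tau+\sum_{i\in\cI}\{1-Y_i(1)\}+B
\end{equation}
and $|my-\tau|\le B_{[n]}$. The contribution of $\mathcal E$ is therefore at most
\[
\frac{\min\{\iota+\E (B),\ \E (B_{[n]})\}}{m}\lesssim\sqrt x\ \frac{\min(\iota,\sqrt n)+\sqrt{V(m)}}{m}.
\]
It is also at most $2$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem 5}\label{s:lower}

\begin{proof}
We draw the population from a prior, independently of the assignments. A lower bound on the error probability under the prior then holds for some population in its support. Fix a set $\cB$ of size $m$ that attains the maximum defining $V(m)$. In every construction, the members of $\cB$ are Doomed. Participants not otherwise described are Immune, and potential outcomes $Y_i(z)$ not otherwise described are zero.

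\emph{Step 1: error of order $m^{-1/2}$.} Let the $2m$ potential outcomes $Y_i(z)$, $i\in\cB$, be independent fair coins. Given the data, $\tau$ is a known integer plus a Binomial$(m,1/2)$ variable. The point probabilities of this variable are at most $\min(1/2,m^{-1/2})$. An interval of length $\sqrt m/4$ contains at most $\sqrt m/4+1$ integers, so it has probability at most $3/4$. Thus $|\hat\theta-\theta|\ge1/(8\sqrt m)$ with probability at least $1/4$.

\emph{Step 2: hidden Protected participants.} Take $G\le m$ disjoint groups of size $d$ outside $\cB$, and put $H=\min(G,\sqrt{Gd})$. We show that the error is at least $H/(800m)$ with probability at least $1/4$, for some population whose Protected participants lie in these groups, at most one in each. If $H<100$, this follows from Step 1. So let $H\ge100$, and put $a=H/(2G)\le1/2$.

In each group, independently, make one uniformly chosen member Protected. Give the other members independent fair binary outcomes. For the Protected member, let $Y(0)$ be Bernoulli with mean $(1+a)/2$. Under the prior $\Pi_0$, set $Y(1)=Y(0)$. Under the prior $\Pi_1$, let $Y(1)$ be a fair coin, coupled so that $Y(1)\le Y(0)$. Then $\tau=0$ under $\Pi_0$. Under $\Pi_1$, $-\tau$ is Binomial$(G,a/2)$ with mean $H/4$, so Chebyshev's inequality gives $\Pi_1(\tau>-H/8)\le16/H\le0.16$.

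Condition on the assignments, and consider a group with $v$ vaccinated members. If its Protected member is on placebo, the group's data have the same law under both priors. Otherwise, which happens with probability $v/d$, nobody in the group is infected. Its outcomes are then independent fair coins under $\Pi_1$, and the likelihood ratio of $\Pi_0$ to $\Pi_1$ is
\[
1+\frac av\sum_{i\text{ vaccinated in the group}}(2Y_i-1).
\]
The group's $\chi^2$ divergence is thus $(v/d)(a^2/v)=a^2/d$ if $v\ge1$, and zero if $v=0$. The groups are independent and $Ga^2/d\le1/4$. So, for every assignment vector and hence for every design, the two laws of the data satisfy
\[
\mathrm{TV}\le\tfrac12(e^{1/4}-1)^{1/2}<0.27.
\]

Put $\hat\tau=(m+G)\hat\theta$. Suppose $|\hat\tau-\tau|<H/16$ with probability above $3/4$ under both priors. The event $\hat\tau\le-H/16$ would then have probability below $0.25$ under $\Pi_0$ and above $0.59$ under $\Pi_1$, a contradiction. Hence, under one prior, $|\hat\theta-\theta|\ge H/(32m)$ with probability at least $1/4$.

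\emph{Step 3: choice of groups.} There are $V(m)-m$ participants outside $\cB$ with a contact in $\cB$, and they are all linked. If $V(m)\ge2m$, form $G=m$ groups among them with $d=\lfloor\{V(m)-m\}/m\rfloor$. No participant is isolated, and $Gd\ge V(m)/4$. If $V(m)<2m$, use Step 1. In both cases the error is at least a constant multiple of $\min\{m,\sqrt{V(m)}\}/m$.

If $\iota\ge1$, we may instead form $G=\iota$ groups outside $\cB$ with $d=\lfloor(n-m)/\iota\rfloor$. At most $\iota$ participants are isolated, and $Gd\ge n/4$. The error is then at least a constant multiple of $\min(\iota,\sqrt n)/m$. One of these two quantities is at least $r(m,\iota)/2$, which proves the first claim.

Apply this claim to the midpoint of an interval with coverage $1-\alpha$, using zero if the interval is empty. For some population, the length is at least $2c_2r(m,\iota)$ with probability at least $1/4-\alpha$. For the matching upper bound, use Theorem 4 and note that $r(m',\iota')\le\sqrt2\,r(m,\iota)$ when $m\le m'\le2m$ and $\iota'\le\iota$.
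\end{proof}

\subsection{Proof of Theorem 6}\label{s:sharp}

\begin{proof}
The number of households drawn from $Q$ tends to infinity in probability. Hence, for the whole trial, $m\to\infty$ and
\[
\frac1m\Bigl[\tau+\sum_{i\in\cI}\{u-Y_i(1)\}\Bigr]\to\theta(u)
\]
in probability. Since $V(m)\le sm$, the variable $B/m$ in \eqref{eq:contain} tends to zero in probability. Also $P(\mathcal E)\to1$. This proves (i).

For (ii), modify $Q$ by redrawing $Y_i(1)$ as an independent Bernoulli$(u)$ variable whenever $i$ is isolated. Assumptions 1--3 still hold, and now $\theta\to\theta(u)$ in probability. In the modified model, therefore, $J'$ meets $[\theta(u)-\eta,\theta(u)+\eta]$ with probability at least $1-\alpha-o(1)$.

An isolated participant is the only Naturally Infected member of the household. So whenever his or her $Y_i(1)$ is observed, the household has no infection. The two laws of a household's data thus differ only at the $4^s$ values with no infection. At each such value they differ by at most $\epsilon$. Each such value also has probability bounded away from zero, because of the households in which all are Immune. The $\chi^2$ divergence per household is therefore $O(\epsilon^2)$. Since $n\epsilon^2\to0$, the total variation distance between the laws of the whole trial tends to zero. This proves (ii).
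\end{proof}

\subsection{Proof of Theorem 7}\label{s:alloc}

Here $c_p$ denotes a positive constant that depends only on $p$ and may change from line to line. Let $\omega(\nu)=\nu/(1-\nu)$ for $0\le\nu<1$, so that $t=\omega(p)$. If $z=\nu+(1-\nu)u$ with complex $u\neq1$, then
\begin{equation}\label{eq:mobius}
\frac{1+z}{1-z}=\omega(\nu)+\frac1{1-\nu}\,\frac{1+u}{1-u}.
\end{equation}
The real part of $(1+u)/(1-u)$ is positive for $|u|<1$ and zero for $|u|=1$.

\begin{proof}[Proof of part (i)]
We may assume $\sqrt{V(m)}<m$. Suppose a function $w$ and numbers $\delta\geq0$ and $H\ge1$ satisfy $w(0)=0$, $|w|\le H$ and
\[
|\E w(K)-1|\le\delta\quad\text{whenever $K$ is Binomial$(j,1-p)$ with $j\ge1$.}
\]
Set $U_i=1$ if $S_i=1$ or $i\in\cC_m$, and $U_i=w(K_i)$ otherwise. Let $\hat\theta$ be the truncated ratio of
\[
T=\sum_i\frac{Z_i-p}{p(1-p)}U_iY_i\qquad\text{to}\qquad\sum_i\frac{(1-Z_i)S_i}{1-p}.
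\]
No participant is isolated, so the calculation for Theorem 2 gives $|\E (T)-\tau|\le\delta|\cA|$. By \eqref{eq:greedy}, $v_{\cC_m}(2m)\le6V(m)$. Lemmas~\ref{l:conc} and~\ref{l:ratio} then give
\begin{equation}\label{eq:tradeoff}
\E|\hat\theta-\theta|\le\delta+c_pH\sqrt{V(m)}/m .
\end{equation}
For $p\le1/2$, take $w(k)=1-(-t)^k$. Since $\E(-t)^K=\{p-t(1-p)\}^j=0$ for $j\ge1$, we can use $\delta=0$ and $H=2$.

Now let $p>1/2$ and $\lambda>0$, and put $\Phi(z)=\exp[\lambda\{(1+z)/(1-z)-1\}]$. Consider the region inside the unit circle and outside the circle $|z-p|=1-p$. It contains $0$, where $\Phi=1$. By \eqref{eq:mobius}, $\Phi$ is bounded on this region. Apart from the point $z=1$, its modulus is $e^{-\lambda}$ on the outer circle and $e^{\lambda(t-1)}$ on the inner circle. Define
\[
\psi(k)=-\mathrm{Re}\,\frac1{2\pi\mathrm i}\oint_{|z-p|=1-p}\Bigl(\frac{z-p}{1-p}\Bigr)^k\,\frac{\Phi(z)}z\,dz .
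\]
On the inner circle $|z|\ge2p-1$, so $|\psi(k)|\le c_pe^{\lambda(t-1)}$.

If $K$ is Binomial$(j,1-p)$, then $\E[\{(z-p)/(1-p)\}^K]=z^j$. Apply the residue theorem to $z^{j-1}\Phi(z)$ on the region with a small disc about $1$ removed. Boundedness allows this disc to shrink to a point, and we obtain
\[
\E\psi(K)=I(j=0)-\mathrm{Re}\,\frac1{2\pi\mathrm i}\oint_{|z|=1}z^{j-1}\Phi(z)\,dz,\qquad j\ge0.
\]
The last term has absolute value at most $e^{-\lambda}$. So $w(k)=\psi(0)-\psi(k)$ meets our requirements with $\delta=2e^{-\lambda}$ and $H=c_pe^{\lambda(t-1)}$. Choose $\lambda$ so that $e^{-\lambda t}=\sqrt{V(m)}/m$. Then \eqref{eq:tradeoff} is at most $c_pe^{-\lambda}=c_p\{\sqrt{V(m)}/m\}^{1/t}$.
\end{proof}

\begin{proof}[Proof of part (ii)]
There are at least $m$ households, so $\sqrt{V(m)}/m=\sqrt{s/m}$. Put
\[
\lambda=\lambda_0+\frac{\log(m/s)}{2t},\qquad \zeta=1-\frac1\lambda,\qquad N=\frac m{100\lambda},
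\]
where $\lambda_0\ge2$ will be chosen to depend only on $p$. For large $m$ we have $\lambda\le\log m$, and so $\lambda^2\le s$. Expand
\[
F(z)=\exp\Bigl(-\lambda\frac{1+z}{1-z}\Bigr)=\sum_{j\ge0}a_jz^j .
\]
The $a_j$ are real, and $|a_j|\le1$ because $|F|\le1$ on the unit disc.

\emph{Two priors.} Reserve $\lceil m/s\rceil$ households, in which $m$ participants are Doomed, the rest are Immune, and all outcomes are zero. For large $m$, the number $M$ of other households is at least $n/(2s)$. Split each of them into two fixed halves, and make it \emph{active} independently with probability $\eta=N/M$.

In an active household, draw $X\ge1$ with $P(X=j)=(1-\zeta)\zeta^{j-1}$. Make $X$ uniform draws with replacement from the first half, and choose one \emph{marked} member uniformly from the second half. All members so chosen are Protected, and none is isolated. Everyone else in the $M$ households is Immune. Outcomes in first halves are zero, and Immune members of second halves have independent fair binary outcomes. The marked member has $Y(0)=1/2$. Under the prior $\Pi_b$, for $b=0,1$, the marked member's $Y(1)$ is Bernoulli with mean $(1+b\,a_X)/2$.

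\emph{Separation.} The expected number of Protected participants is at most $N(\lambda+1)\le m/50$. So the population belongs to $\mathcal P(m,0)$ with probability at least $0.98$. Under $\Pi_b$, $\tau$ has mean $bN\E(a_X)/2$ and variance at most $N/4$. Moreover,
\[
\E(a_X)=\frac{F(\zeta)-F(0)}{\lambda-1}=\frac{e^{-\lambda(2\lambda-1)}-e^{-\lambda}}{\lambda-1}\le-\frac{e^{-\lambda}}{2\lambda}.
\]
Let $\mu=Ne^{-\lambda}/(4\lambda)$. Since $t>1$, we have $\mu^2/N\to\infty$ as $m\to\infty$, uniformly in $s$. By Chebyshev's inequality, with probability tending to one, $\tau\ge-\mu/8$ under $\Pi_0$ and $\tau\le-3\mu/4$ under $\Pi_1$. So for large $m$, with probability at least $0.97$ under each prior, the population is in $\mathcal P(m,0)$ and
\begin{equation}\label{eq:sep}
\theta\ge-\frac\mu{8m}\ \text{ under }\Pi_0,\qquad\theta\le-\frac{3\mu}{8m}\ \text{ under }\Pi_1 .
\end{equation}

\emph{Closeness.} Condition on all assignments, all infection indicators, and the number $K$ of first-half draws that fell on placebo recipients in each household. We set $K=0$ in inactive households. This information has the same law under both priors, and given it the households are independent. For one household, let $\hat p$ be the vaccinated fraction of the first half and $v$ the number vaccinated in the second half.

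If $v=0$ or a member of the second half is infected, the conditional law of the outcomes does not depend on $b$. Otherwise, the second-half outcomes are independent fair coins under $\Pi_0$. The likelihood ratio of $\Pi_1$ to $\Pi_0$ is then $1+(\beta/v)\sum(2Y_i-1)$. Here the sum runs over the $v$ vaccinated members of the second half, and $\beta$ is the conditional mean of $a_XI(\text{active})$. The conditional KL divergence is at most $\beta^2/v$. There are two cases.

Suppose first that $K=0$, so that the household has no infection. This is certain in an inactive household, so the conditional probability of being active is at most $\eta$. Thus $|\beta|\le\eta$. This case contributes at most
\[
\eta^2\,\E\{I(v\ge1)/v\}\le\eta^2\,\E\{2/(v+1)\}\le4\eta^2/(ps)
\]
to the expected divergence.

Suppose next that $K=k\ge1$, so that the household is active. Put $\nu=\zeta\hat p$. The conditional probability that $X=j$ is proportional to $\binom jk\nu^{j-k}$ for $j\ge k$, and these weights sum to $(1-\nu)^{-k-1}$. Therefore
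\[
\beta=(1-\nu)^{k+1}F^{(k)}(\nu)/k!\,.
\]
By \eqref{eq:mobius}, $|F|\le e^{-\lambda\omega(\nu)}$ on the disc $|z-\nu|<1-\nu$. Cauchy's estimate gives $|\beta|\le e^{-\lambda\omega(\nu)}$. Given the assignments, the probability that the household is active and its marked member is vaccinated is $2\eta v/s$. So this case contributes at most $(2\eta/s)\E e^{-2\lambda\omega(\zeta\hat p)}$. By convexity, $\omega(\zeta\hat p)\ge t+\omega'(p)(\hat p-p-1/\lambda)$. Hoeffding's lemma and $\lambda^2\le s$ now give
\[
\E e^{-2\lambda\omega(\zeta\hat p)}\le\exp\{-2\lambda t+2\omega'(p)+\lambda^2\omega'(p)^2/s\}\le c_p\,s/m .
\]

Summing over the $M$ households and using $sM\ge n/2\ge m^2/2$, we find
\[
\mathrm{KL}\le c_p\Bigl(\frac{N^2}{sM}+\frac Nm\Bigr)\le\frac{c_p}{\lambda_0},
\]
where $c_p$ does not depend on $\lambda_0$. Discarding the unobserved counts $K$ cannot increase the divergence. Choose $\lambda_0$ so large that the two laws of the data have $\mathrm{TV}\le0.4$.

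Suppose some estimator had $|\hat\theta-\theta|<\mu/(8m)$ with probability above $3/4$ throughout $\mathcal P(m,0)$. By \eqref{eq:sep}, the event $\hat\theta\le-\mu/(4m)$ would have probability at most $0.28$ under $\Pi_0$ and at least $0.72$ under $\Pi_1$. This is a contradiction. Finally,
\[
\frac\mu{8m}=\frac{e^{-\lambda}}{3200\lambda^2}\ge\frac{e^{-\lambda_0}}{3200}\,\frac{(s/m)^{1/(2t)}}{(\log m)^2},
\]
which is the claimed bound.
\end{proof}

\subsection{Proof of Theorem 8}\label{s:trans}

\begin{proof}[Proof of part (i)]
Reveal the assignments of $i_1,i_2,\dots$ until the list ends, and then reveal the others in order of their labels. The next label is always determined by the assignments already revealed. Hence each newly revealed $\sigma_i$ is a fair sign given the past. Put $\mathcal H=\cT\cup(\cF\setminus\cA)$ and define
\[
M_1=\sum_{i\in\cT}\sigma_i(2y_i-1)+\sum_{i\in\cF\setminus\cA}\sigma_i(2Y_i-1),\qquad M_2=\sum_{i\in\mathcal H}\sigma_i,\qquad M_3=\sum_{i\in\cT}\sigma_i .
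\]
In each sum, the coefficient of $\sigma_i$ lies in $[-1,1]$ and is determined before $\sigma_i$ is revealed. For exposed participants, this follows from Assumption 5(a) and the definition of a target set. For the others it follows from Assumption 5(c), since $\cA$, $\cF$ and all outcomes are determined once the list ends.

For such a sum $M$, let $\Lambda$ be the sum of the squared coefficients. The inequality $\cosh y\le e^{y^2/2}$ and successive conditioning give $\E\exp(\lambda M-\lambda^2\Lambda/2)\le1$ for all real $\lambda$. Integrating against the standard normal density in $\lambda$ yields
\[
\E\Bigl[(1+\Lambda)^{-1/2}\exp\Bigl\{\frac{M^2}{2(1+\Lambda)}\Bigr\}\Bigr]\le1 .
\]
By Markov's inequality, $P\{|M|>g(\Lambda)\}\le\alpha/3$. The function $g$ is increasing. So with probability at least $1-\alpha$,
\[
|M_1|\le g(|\mathcal H|),\qquad|M_2|\le g(|\mathcal H|),\qquad|M_3|\le g(|\cT|).
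\]
We work on this event. By compatibility, $\mathcal H$ and $\cF$ contain the same placebo recipients. Hence $|\mathcal H|=2f_0+M_2\le2f_0+g(|\mathcal H|)$, and so $|\mathcal H|\le q^+$. All three sums are thus at most $\Gamma$ in absolute value.

By compatibility and Assumption 5(b), every member of $\cR$ is vaccinated, and $\cT$ has exactly $m_0$ placebo recipients. So $\cT$ has $m_0+M_3$ vaccinated members, which gives $2m_0=|\cT|-M_3\ge|\cT|-g(|\cT|)$. Furthermore,
\[
T_{\cF}=2(m_0+M_3)\theta_{\cT}+M_1\pm\sum_{i\in\cR}(2Y_i-1),\qquad D_{\cF}=M_2\pm|\cR|,
\]
with plus signs if $\cT\subseteq\cF\cap\cA$ and minus signs otherwise. Since $|\theta_{\cT}|\le1$, the first identity gives $|T_{\cF}-2m_0\theta_{\cT}|\le|\cR|+3\Gamma$. The second shows that $|D_{\cF}|$ and $|\cR|$ differ by at most $\Gamma$. This proves the displayed inequalities.

Finally, put $x=\log(3/\alpha)$. Then $g(q)\le(1+q)/4+\log(1+q)+2x\le3(1+q)/4+2x$. Hence $q\le2f_0+g(q)$ implies $q\le8f_0+8x+3$.
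\end{proof}

\begin{proof}[Proof of part (ii)]
Use the priors of Supplement~\ref{s:lower}, with blinded data $(S_i,Y_i)_{i\le n}$. These populations satisfy Assumption 5. The members of $\cB$ are infected under every assignment, so the groups formed from their contacts lie in $\cF$. The other construction has only $\iota$ Protected participants. Thus $|\cR|\le\iota$ always. It remains to account for the change of estimand. Let $m_1$ be the number of vaccinated members of $\cA$.

In Step 1, given the data, $-m_1\theta_{\cA}$ is a known integer plus a Binomial$(m_1,1/2)$ variable. If $m_1\ge1$, the error is at least $1/(8\sqrt{m_1})\ge1/(8\sqrt m)$ with conditional probability at least $1/4$. The event $m_1\ge1$ has probability at least $1/2$.

In Step 2, we may therefore assume $H\ge200$. Under $\Pi_0$, $\theta_{\cA}=0$. Under $\Pi_1$, $-m_1\theta_{\cA}$ is Binomial$(G,a/4)$ with mean $H/8$. Since $m_1\le2m$, Chebyshev's inequality gives $\theta_{\cA}\le-H/(32m)$ except with probability $32/H\le0.16$. The same total variation bound shows that, under one prior, the error is at least $H/(64m)$ with probability at least $1/4$. Step 3 is unchanged.
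\end{proof}

\end{document}
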